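\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Morse index and symmetry without maximum principle]
{Morse index and symmetry for elliptic systems without maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much symmetry a bound on the Morse index forces on solutions of $(-\Delta)^mU=F(|x|,U)$ in radial domains of $\R^N$. No coupling, convexity or variational structure is assumed. A solution of Morse index $\mu\le N-2m-1$ is invariant under a copy of $O(N-\mu)$. This group cannot be enlarged, and the bound on $\mu$ is optimal for all $N$ and $m$: there are solutions of Morse index $\max\{N-2m,0\}$ with no symmetry at all. Applications are given to constrained local minimizers and to polyharmonic ground states in annuli.
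\end{abstract}
\maketitle

\section{\textbf{Introduction and statement of the results}}

We consider solutions $U\in C^{2m}(\overline\Omega,\R^d)$ of the Dirichlet problem
\begin{equation}\label{eq}
\begin{cases}
(-\Delta)^mU=F(|x|,U)&\text{in }\Omega,\\
D^\alpha U=0\quad\text{for }|\alpha|\le m-1&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $m,d\ge1$ and $N\ge2$. The domain $\Omega\subseteq\R^N$ is a ball, an annulus or the exterior of a ball, all centered at the origin, or the whole space. We only assume that $F:[0,\infty)\times\R^d\to\R^d$ and its jacobian matrix $J_F$ with respect to $U$ are continuous. If $\Omega$ is unbounded we also require
\begin{equation}\label{decay}
(1+|x|)^{j-m}|D^jU|\in L^2(\Omega)\qquad\text{for }j=1,\dots,m.
\end{equation}
This holds if $U\in H^m(\Omega,\R^d)$. For $m=1$ it just means that $|\nabla U|\in L^2(\Omega)$.

For a single second order equation, a low Morse index forces axial symmetry when the nonlinearity or its derivative is convex. This is due to Pacella \cite{P} and to Pacella and Weth \cite{PW} in bounded domains, and to Gladiali, Pacella and Weth \cite{GPW} in unbounded ones. The theory was extended to fully coupled cooperative systems, again under convexity assumptions, in \cite{DP,DGP1,DGP2}. See \cite{W} for a survey, and \cite{GW} for recent index bounds for symmetric solutions of Neumann problems. All these symmetry theorems compare a solution with its reflections by means of the maximum principle. That principle is lost for non-cooperative systems and, in general, for $m\ge2$ (see \cite{GGS}).

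In these two cases the known partial symmetry results concern global minimizers. Extending the work of Lopes \cite{L}, Mari\c s \cite{M} proved that vector valued minimizers of first order functionals with $q\le N-2$ constraints are invariant under a copy of $O(N-q)$. His proof replaces a minimizer by the reflection of one of its halves. It needs global minimality, and the new function need not belong to $H^m$ if $m\ge2$. Berchio, Gazzola and Weth \cite{BGW} proved the axial symmetry of minimizers for weighted higher order Sobolev embeddings in the ball, using the Green function of the ball. To our knowledge it has remained open whether the Morse index alone implies any symmetry for non-cooperative systems or for polyharmonic equations.

Here we answer this question for the class of problems \eqref{eq}, in every dimension and for every order. The statements use two definitions.

\begin{definition}\rm
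For a linear subspace $V\subseteq\R^N$, let $O(V)$ be the group of orthogonal maps of $\R^N$ which fix $V^\perp$ pointwise. A function $U$ is \emph{$O(k)$-symmetric} if there is a subspace $V$ of dimension $k$ such that $U\circ g=U$ for all $g\in O(V)$.
\end{definition}

\noindent Thus $k=N$ means radial symmetry and $k=N-1$ means axial symmetry. In general an $O(k)$-symmetric function depends only on $|x|$ and on $N-k$ linear coordinates.

\begin{definition}\rm
The \emph{Morse index} $\mu(U)$ of a solution $U$ of \eqref{eq} is the maximal dimension of a subspace of $C_c^\infty(\Omega,\R^d)$ on which the quadratic form
\[
Q_U(\psi)=\int_\Omega\Big(|D^m\psi|^2-J_F(|x|,U)\psi\cdot\psi\Big)\,dx
\]
is negative definite. Here $D^m\psi$ is the tensor of all derivatives of order $m$.
\end{definition}

\noindent If the system is of gradient type, that is $F=\nabla_UG$, this is the usual Morse index. For other systems it is the index introduced in \cite{DP}, which depends only on the symmetric part of $J_F$.

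Our main results are the following two theorems.

\begin{theorem}\label{main}
Let $U$ be a solution of \eqref{eq} and \eqref{decay} with Morse index
\[
\mu(U)\le N-2m-1.
\]
Then $U$ is $O(N-\mu(U))$-symmetric.
\end{theorem}

\begin{theorem}\label{sharp}
Let $N\ge2$, $m\ge1$, and let $\Omega$ be a ball or an annulus. There are a smooth system \eqref{eq} of gradient type, with $d=N$, and a smooth solution $U$ such that
\[
\mu(U)=\max\{N-2m,0\}
\]
and $U\circ g\ne U$ for every $g\in O(N)\setminus\{I\}$.
\end{theorem}

\noindent So $\max\{N-2m,0\}$ is exactly the least Morse index of a solution without symmetry. The group in Theorem \ref{main} is also optimal.

\begin{theorem}\label{group}
Let $\Omega$ be a ball or an annulus and let $1\le\mu\le N-2m-1$. There is a system \eqref{eq} of gradient type with a solution of Morse index $\mu$ whose symmetry group in $O(N)$ is exactly $O(V)$, with $\dim V=N-\mu$.
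\end{theorem}

\begin{remark}\rm
For $m=1$, Theorem \ref{main} covers every reaction-diffusion system, whatever the signs of the couplings, up to Morse index $N-3$. The results of \cite{DP,DGP1,DGP2} reach the index $N-1$ or $N$ and also give monotonicity in a polar angle. Theorem \ref{sharp} shows that this range cannot be reached without structural assumptions. Our examples are systems with several components, and we do not claim that the bound $N-2m-1$ is optimal for a single equation.
\end{remark}

As a first consequence we obtain the conclusion of \cite{M} for local minimizers of semilinear functionals of any order, provided there are at most $N-2m-1$ constraints. Let $G_0,\dots,G_q:[0,\infty)\times\R^d\to\R$ be continuous, together with their first and second derivatives in $U$.

\begin{theorem}\label{local}
Let $\Omega$ be a ball or an annulus and let $0\le q\le N-2m-1$. Let $U\in C^{2m}(\overline\Omega,\R^d)$ satisfy the boundary conditions in \eqref{eq}. Assume that $U$ minimizes
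\[
\int_\Omega\Big(\tfrac12|D^mU|^2-G_0(|x|,U)\Big)dx
\]
under the constraints $\int_\Omega G_i(|x|,U)\,dx=c_i$, $i=1,\dots,q$, among perturbations in $C_c^\infty(\Omega,\R^d)$ of small $C^m$ norm. If the differentials of the constraints at $U$ are linearly independent, then $U$ is $O(N-q)$-symmetric.
\end{theorem}

The second consequence extends the axial symmetry proved in \cite{BGW} from the ball to annuli, in dimensions $N\ge 2m+2$.

\begin{theorem}\label{ground}
Let $\Omega$ be a ball or an annulus, $N\ge2m+2$ and $2<p<\frac{2N}{N-2m}$. Let $b$ be a radial H\"older continuous function on $\overline\Omega$. Then every local minimizer of $\int_\Omega|D^mu|^2dx$ on the set $\{u\in H_0^m(\Omega):\int_\Omega b|u|^pdx=1\}$ is axially symmetric.
\end{theorem}

The proof of Theorem \ref{main} uses no reflections. Given a subspace $V$ of dimension $k$, we differentiate $U$ along the gradient conformal vector fields of the orbits of $O(V)$. This gives $k$ test functions, and the sum of the values of $Q_U$ on them turns out not to depend on $F$. Proposition \ref{trace} shows that this sum is nonpositive when $k\ge2m+1$. We then use a theorem of Borsuk--Ulam type on the Grassmannian to choose $V$ so that all $k$ test functions are orthogonal to the negative directions of $Q_U$.

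Averaging a second variation over conformal fields goes back to Lawson and Simons \cite{LS}. For $m=1$ and $V=\R^N$ our computation is essentially that of Xin \cite{X} for harmonic maps. Combining the Morse index with the Borsuk--Ulam theorem, in order to choose a hyperplane, is the idea of \cite{PW}. From \cite{GPW,DGP2} we take the use of cutoff functions and of the Cauchy--Schwarz inequality for the symmetrized bilinear form. The examples in Theorem \ref{sharp} combine a saddle point reduction \cite{A} with the construction of stable states protected by a degree, as in \cite{JMZ,RS}.

Section \ref{s2} collects notation and preliminary lemmas. Section \ref{s3} contains the main inequality and a sufficient condition for symmetry. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{s4}, and the other theorems in Section \ref{s5}.

\section{\textbf{Notations and preliminary results}}\label{s2}

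Functions on $\Omega$ are extended by zero to $\R^N$. We write
\[
\E(\psi,\phi)=\int D^m\psi\cdot D^m\phi\,dx,\qquad \E(\psi)=\E(\psi,\psi).
\]
Let $\cH$ be the space of compactly supported functions in $H^m(\R^N,\R^d)$ which vanish a.e.\ outside $\Omega$. Each of them is a limit in $H^m$ of functions in $C_c^\infty(\Omega,\R^d)$ with uniformly bounded supports. The form $Q_U$ extends to $\cH$, and its symmetric bilinear form is
\[
P_U(\psi,\phi)=\E(\psi,\phi)-\int_\Omega J^s\psi\cdot\phi\,dx,\qquad J^s=\tfrac12(J_F+J_F^t)(|x|,U).
\]
We fix a radial function $\xi\in C_c^\infty(B_2)$ with $\xi=1$ in $B_1$, and we put $\xi_R(x)=\xi(x/R)$.

Let $V$ be a subspace of dimension $k\ge2$. We write $x=y+z$ with $y\in V$ and $z\in V^\perp$, and we set $\rho=|y|$, $\omega=y/\rho$. For $a\in V$ define
\[
K^V_a=\rho\,\partial_a-(a\cdot\omega)\,y\cdot\nabla .
\]
This field is linear in $a$ and tangent to the orbits of $O(V)$. Given an orthonormal basis $e_1,\dots,e_k$ of $V$, let
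\[
L_{ij}=y_i\partial_j-y_j\partial_i,\qquad K_j=K_{e_j}^V=\sum_{i=1}^k\omega_iL_{ij}.
\]
The $K_jv$ are the components of the gradient of $v$ with respect to $\omega\in S^{k-1}$. For scalar functions $v,w$ we have the pointwise identities
\begin{equation}\label{pointwise}
\sum_jK_jv\,K_jw=\sum_{i<j}L_{ij}v\,L_{ij}w,\qquad \sum_j\omega_jK_jv=0.
\end{equation}
Indeed, both sides of the first one equal $\rho^2\nabla_yv\cdot\nabla_yw-(y\cdot\nabla v)(y\cdot\nabla w)$.

\begin{lemma}\label{cutoff}
Let $U$ be a solution of \eqref{eq} and \eqref{decay}, and let $W=L_{ij}U$. Then $\xi_RU$ and $\xi_RW$ belong to $\cH$, and $Q_U(\xi_RW)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Rotations preserve the boundary conditions. Hence $W\in C^m(\overline\Omega,\R^d)$ satisfies them too, and the first assertion follows. The field $L_{ij}$ is skew-adjoint, commutes with $\Delta$ and annihilates radial functions. So for $\phi\in C_c^\infty(\Omega,\R^d)$
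\[
\E(W,\phi)=-\int_\Omega F(|x|,U)\cdot L_{ij}\phi\,dx=\int_\Omega J_F(|x|,U)W\cdot\phi\,dx .
\]
By density we may take $\phi=\xi_R^2W$, which gives
\[
Q_U(\xi_RW)=\E(\xi_RW)-\E(W,\xi_R^2W).
\]
If $\Omega$ is bounded, this vanishes for large $R$. Otherwise, take $R$ so large that the closure of $A_R=B_{2R}\setminus B_R$ lies in $\Omega$, and expand by the Leibniz rule. The terms with at most one derivative on the cutoff functions cancel. The remaining ones have the form
\[
\int\partial^\alpha\xi_R\,\partial^\beta\xi_R\;\partial^\gamma W\cdot\partial^\delta W\,dx,
\]
with $|\alpha|+|\beta|+|\gamma|+|\delta|=2m$, $|\alpha|+|\beta|\ge2$ and $|\gamma|,|\delta|\le m$. If one of $\gamma,\delta$ has order $m$, the other has order at most $m-2$, and we integrate by parts once. In this way
\[
|Q_U(\xi_RW)|\le C\sum_{l=0}^{m-1}R^{2l-2m}\int_{A_R}|D^lW|^2dx\le C\sum_{l=1}^{m}R^{2l-2m}\int_{A_R}|D^lU|^2dx,
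\]
and the right hand side tends to zero by \eqref{decay}.
\end{proof}

The fields $K_j$ are not smooth on $V^\perp$. This is harmless when $k>2m$.

\begin{lemma}\label{hardy}
Let $k\ge2m+1$. Multiplication by $\omega_j$ is a bounded operator on $H^m(\R^N)$. If $v\in H^m(\R^N)$ has compact support and $L_{ij}v\in H^m(\R^N)$ for all $i,j$, then there are $v_n\in C_c^\infty(\R^N\setminus V^\perp)$ such that $v_n\to v$, $L_{ij}v_n\to L_{ij}v$ and $K_jv_n\to K_jv$ in $H^m(\R^N)$.
\end{lemma}

\begin{proof}
Since $k>2m$, Hardy's inequality in the variable $y$ gives
\begin{equation}\label{hardyineq}
\int\rho^{-2l}|D^{m-l}f|^2dx\le C\int|D^mf|^2dx,\qquad 0\le l\le m.
\end{equation}
Let $\eta$ be smooth, with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. By \eqref{hardyineq} and dominated convergence, $\eta(\rho/\varepsilon)f\to f$ in $H^m$ for every $f\in H^m$. Together with $|D^l\omega_j|\le C\rho^{-l}$, this and \eqref{hardyineq} give the first assertion. For the second, convolve $v$ with a radial mollifier and multiply by $\eta(\rho/\varepsilon)$. Both operations commute with $L_{ij}$, and $K_j=\sum_i\omega_iL_{ij}$.
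\end{proof}

We next diagonalize $\E$ on $\R^k$. Let $\cY_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^{k-1}$, and put $\nu_\ell=\ell+\frac k2-1$. For $Y\in\cY_\ell$ we have
\[
-\Delta(\rho^\sigma Y)=\big(\nu_\ell^2-(\sigma+\tfrac k2-1)^2\big)\rho^{\sigma-2}Y.
\]
Write $f\in C_c^\infty(\R^k\setminus\{0\})$ as $f=\rho^{m-k/2}h(\log\rho,\omega)$. Let $\hat h_\ell(\tau)\in\cY_\ell$ be the components of the unitary Fourier transform of $h$ in its first variable. Then
\begin{equation}\label{mellin}
\E(f)=\sum_\ell\int_\R\Lambda_m(\nu_\ell,\tau)\|\hat h_\ell(\tau)\|^2d\tau,\qquad
\int\frac{f^2}{\rho^{2m}}\,dy=\sum_\ell\int_\R\|\hat h_\ell(\tau)\|^2d\tau,
\end{equation}
where the norm is that of $L^2(S^{k-1})$ and
\[
\Lambda_m(\nu,\tau)=\prod_{l=0}^{m-1}\big(\nu^2-(i\tau+m-1-2l)^2\big).
\]
It is convenient to expand $\Lambda_m$ in terms of the polynomials
\[
B_l(\nu)=\prod_{s=1}^l\big(\nu^2-(s-\tfrac12)^2\big),\qquad
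C_l(\tau)=\prod_{s=1}^l\big(\tau^2+(s-\tfrac12)^2\big),
\]
with $B_0=C_0=1$. The first identity below is a case of Whipple's summation formula; we prove it directly.

\begin{lemma}\label{poly}
We have
\begin{gather}
\Lambda_m(\nu,\tau)=\sum_{l=0}^m\binom mlB_l(\nu)C_{m-l}(\tau),\label{whipple}\\
B_l(\nu\pm1)-B_l(\nu)=2l\big(l-\tfrac12\pm\nu\big)B_{l-1}(\nu)\qquad(l\ge1).\label{difference}
\end{gather}
\end{lemma}

\begin{proof}
The number $B_l(\nu)$ is the product of the $2l$ consecutive numbers from $\nu-l+\frac12$ to $\nu+l-\frac12$. This gives \eqref{difference}.

Put $w=i\tau$. The right hand side of \eqref{whipple} is
\[
S_m(\nu,w)=\sum_{l=0}^m\binom ml(-1)^{m-l}B_l(\nu)B_{m-l}(w).
\]
Since $S_0=1$, it suffices to prove that
\[
S_{m+1}(\nu,w)=\big(\nu^2-(w+m)^2\big)S_m(\nu,w-1).
\]
We use $\nu^2B_l=B_{l+1}+(l+\frac12)^2B_l$ and compare the coefficients of $B_l(\nu)$. For $l=m+1$ both are $1$. For $n=m+1-l\ge1$ they agree if and only if
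\[
(m+1)B_n(w)=l\,B_n(w-1)+n\big(w+m+l+\tfrac12\big)\big(w+n-\tfrac32\big)B_{n-1}(w-1).
\]
Dividing by the product of the consecutive numbers from $w-n+\frac12$ to $w+n-\frac32$, this becomes
\[
(m+1)\big(w+n-\tfrac12\big)=l\big(w-n-\tfrac12\big)+n\big(w+m+l+\tfrac12\big),
\]
which holds because $l+n=m+1$.
\end{proof}

The last lemma is the version of the Borsuk--Ulam theorem due to Dol'nikov \cite{D} and to \v Zivaljevi\'c and Vre\'cica \cite{ZV}. We recall its short proof.

\begin{lemma}\label{BU}
Let $k+\mu=N$ with $k,\mu\ge1$. Let $s_1,\dots,s_\mu$ be continuous maps from the Grassmannian of $k$-dimensional subspaces of $\R^N$ to $\R^N$, with $s_l(V)\in V$ for all $V$. Then $s_1,\dots,s_\mu$ have a common zero.
\end{lemma}

\begin{proof}
The maps define a section of the sum of $\mu$ copies of the tautological bundle. The rank $k\mu$ of this bundle equals the dimension of the Grassmannian. Fix orthonormal vectors $b_1,\dots,b_\mu$ and let $\Pi_V$ be the orthogonal projection onto $V$. The section $V\mapsto(\Pi_Vb_1,\dots,\Pi_Vb_\mu)$ vanishes only at $V_0=\{b_1,\dots,b_\mu\}^\perp$. This zero is nondegenerate, because $\Pi_Vb_l=S^tb_l+O(|S|^2)$ when $V$ is the graph of a linear map $S:V_0\to V_0^\perp$. Hence the top Stiefel--Whitney class of the bundle is nonzero, and every continuous section has a zero.
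\end{proof}

\section{\textbf{A sufficient condition for symmetry}}\label{s3}

Throughout this section $V$ is a subspace of dimension $k\ge2m+1$. For $v$ as in Lemma \ref{hardy}, scalar or vector valued, we set
\[
\cT(v)=\sum_{i<j}\E(L_{ij}v)-\sum_j\E(K_jv).
\]

\begin{proposition}\label{trace}
For every such $v$,
\begin{equation}\label{traceineq}
\cT(v)\ge m(k-3)\,C_{m-1}(0)\int\rho^{-2m}\sum_j|K_jv|^2dx .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{hardy} and \eqref{hardyineq} we may assume that $v$ is scalar and belongs to $C_c^\infty(\R^N\setminus V^\perp)$.

Suppose first that $V=\R^N$, so that $k=N$. Write $v=\rho^{m-k/2}h(\log\rho,\omega)$. The fields $L_{ij}$ and $K_j$ act only on $\omega$. Hence, by \eqref{mellin}, $\cT(v)$ is the integral in $\tau$ of a hermitian form evaluated at $\hat h(\tau,\cdot)$. This form is invariant under $O(k)$. The spaces $\cY_\ell$ are irreducible and pairwise inequivalent, so they are orthogonal for it. It is therefore enough to evaluate the form at $Y\in\cY_\ell$ with $\|Y\|=1$. It vanishes if $\ell=0$, so let $\ell\ge1$ and $\nu=\nu_\ell$.

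The functions $L_{ij}Y$ belong to $\cY_\ell$, and $\sum_{i<j}\|L_{ij}Y\|^2=\ell(\ell+k-2)$. Let $H$ be the homogeneous harmonic polynomial which extends $Y$. On the unit sphere
\[
\omega_jY=Y_j^++\frac{1}{2\nu}\partial_jH,\qquad
K_jY=\partial_jH-\ell\omega_jY=\frac{\ell+k-2}{2\nu}\,\partial_jH-\ell\,Y_j^+,
\]
with $Y_j^+\in\cY_{\ell+1}$ and $\partial_jH\in\cY_{\ell-1}$. Moreover
\[
\sum_j\|\partial_jH\|^2=\ell^2+\ell(\ell+k-2)=2\ell\nu,\qquad
\sum_j\|Y_j^+\|^2=1-\frac{\ell}{2\nu}=\frac{\ell+k-2}{2\nu}.
\]
So the value of the form at $Y$ is $\ell(\ell+k-2)\,\Theta(\nu,\tau)$, where
\[
\Theta(\nu,\tau)=\Lambda_m(\nu,\tau)-\frac{\ell}{2\nu}\Lambda_m(\nu+1,\tau)-\frac{\ell+k-2}{2\nu}\Lambda_m(\nu-1,\tau).
\]
The two fractions add up to $1$. Thus \eqref{difference} gives
\[
B_l(\nu)-\frac{\ell}{2\nu}B_l(\nu+1)-\frac{\ell+k-2}{2\nu}B_l(\nu-1)=l(k-2l-1)B_{l-1}(\nu)
\]
for $l\ge1$, while the left hand side vanishes for $l=0$. By \eqref{whipple},
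\[
\Theta(\nu,\tau)=\sum_{l=1}^m\binom ml\,l\,(k-2l-1)\,B_{l-1}(\nu)\,C_{m-l}(\tau).
\]
Every term is nonnegative, because $k\ge2m+1$ and $\nu\ge k/2>m$. Keeping the term $l=1$ we get $\Theta\ge m(k-3)C_{m-1}(0)$. Since $\sum_j\|K_jY\|^2=\ell(\ell+k-2)$, the second formula in \eqref{mellin} now gives \eqref{traceineq}.

For a general $V$ we use the identity
\[
|D^mf|^2=\sum_{l=0}^m\binom ml|D_y^lD_z^{m-l}f|^2
\]
and the fact that $D_z$ commutes with $L_{ij}$ and $K_j$. The contribution of $l=0$ to $\cT(v)$ vanishes by \eqref{pointwise}. For $1\le l\le m$ we apply the case already proved, with $l$ in place of $m$, to the components of $D_z^{m-l}v(\cdot,z)$, and we integrate in $z$. All these contributions are nonnegative, and that of $l=m$ gives \eqref{traceineq}.
\end{proof}

Now let $U$ be a solution of \eqref{eq} and \eqref{decay} with finite Morse index $\mu$. Fix a subspace $X\subset C_c^\infty(\Omega,\R^d)$ of dimension $\mu$ on which $Q_U$ is negative definite. For $\Psi\in X$ the function
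\[
\Psi^*=(-\Delta)^m\Psi-J^s\Psi
\]
is continuous and compactly supported in $\Omega$, and $P_U(\psi,\Psi)=\int\psi\cdot\Psi^*dx$ for all $\psi\in\cH$.

\begin{proposition}\label{sufficient}
Assume that $\dim V\ge2m+1$ and that
\begin{equation}\label{orth}
\int_\Omega K_a^VU\cdot\Psi^*\,dx=0\qquad\text{for all }a\in V,\ \Psi\in X.
\end{equation}
Then $U$ is invariant under $O(V)$.
\end{proposition}

\begin{proof}
Let $X'$ be the $P_U$-orthogonal complement of $X$ in $\cH$, so that $\cH=X\oplus X'$. Then $Q_U\ge0$ on $X'$. Otherwise $Q_U$ would be negative definite on a subspace of $\cH$ of dimension $\mu+1$, and by approximation on a subspace of $C_c^\infty(\Omega,\R^d)$ of the same dimension.

Put $v_R=\xi_RU$. By Lemmas \ref{cutoff} and \ref{hardy}, $K_jv_R=\xi_RK_jU\in\cH$. For large $R$ we have $\xi_R=1$ on the supports of all elements of $X$. Then \eqref{orth} gives $K_jv_R\in X'$, so that $Q_U(K_jv_R)\ge0$.

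By the first identity in \eqref{pointwise}, applied to each pair of components,
\[
\sum_jJ^sK_jv_R\cdot K_jv_R=\sum_{i<j}J^sL_{ij}v_R\cdot L_{ij}v_R .
\]
Together with Lemma \ref{cutoff} this yields
\begin{equation}\label{key}
\cT(v_R)+\sum_jQ_U(K_jv_R)=\sum_{i<j}Q_U(\xi_RL_{ij}U)\longrightarrow0\qquad\text{as }R\to\infty.
\end{equation}
All terms on the left are nonnegative, so each of them tends to zero. If $k\ge4$, Proposition \ref{trace} implies that $K_jU=0$ in $\Omega\setminus V^\perp$ for every $j$.

There remains the case $k=3$, $m=1$. The Cauchy--Schwarz inequality for $P_U$ holds on $X'$, and $K_jv_R$ is $P_U$-orthogonal to $X$. Since $Q_U(K_jv_R)\to0$, it follows that
\[
P_U(K_jv_R,\phi)\to0\qquad\text{for every }\phi\in\cH.
\]
Let $\eta\in C_c^\infty(\Omega\setminus V^\perp)$ be nonnegative and $O(V)$-invariant, and put $\Phi=\eta U$. We take $\phi=\omega_j\Phi$ and sum over $j$. We have
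\[
\Delta(\omega_j\Phi)=\omega_j\big(\Delta\Phi-2\rho^{-2}\Phi\big)+2\rho^{-2}K_j\Phi .
\]
By the second identity in \eqref{pointwise}, all terms with a factor $\omega_j$ drop out of the sum, including the one which contains $J^s$. Hence
\[
0=\lim_{R\to\infty}\sum_jP_U(K_jv_R,\omega_j\Phi)=-2\int_\Omega\eta\,\rho^{-2}\sum_j|K_jU|^2dx ,
\]
and again $K_jU=0$ for every $j$.

In both cases $U$ is constant on the orbits of $O(V)$, which are connected.
\end{proof}

\section{\textbf{Proofs of Theorem \ref{main} and Theorem \ref{sharp}}}\label{s4}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\mu=\mu(U)$ and $k=N-\mu\ge2m+1$. If $\mu=0$, condition \eqref{orth} is empty and we apply Proposition \ref{sufficient} with $V=\R^N$.

Otherwise let $\Psi_1,\dots,\Psi_\mu$ be a basis of $X$. For every subspace $V$ of dimension $k$, define $s_l(V)\in V$ by
\[
s_l(V)\cdot a=\int_\Omega K_a^VU\cdot\Psi_l^*\,dx\qquad\text{for all }a\in V.
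\]
We have $|K_a^VU|\le|a||x||DU|$. If $V_n\to V$ and $a_n\to a$ with $a_n\in V_n$, then $K_{a_n}^{V_n}U\to K_a^VU$ outside $V^\perp$. So the maps $s_l$ are continuous, by dominated convergence. By Lemma \ref{BU} they have a common zero $V$. This subspace satisfies \eqref{orth}, and Proposition \ref{sufficient} concludes the proof.
\end{proof}

In the rest of this section $\Omega$ is a ball or an annulus, and $H_0^m(\Omega)$ carries the scalar product $\E$. The solution in Theorem \ref{sharp} will have two groups of components. The first has Morse index $\max\{N-2m,0\}$ and selects a tubular neighborhood of a sphere of dimension less than $2m$. The second is stable and has degree $\pm1$ along that sphere. We begin with the linear operator which governs the first group.

\begin{lemma}\label{linear}
Let $N\ge2m+1$. There is a radial function $a\in C_c^\infty(\Omega\setminus\{0\})$ such that the form
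\[
\cA(u)=\E(u)-\int_\Omega a\,u^2dx
\]
on $H_0^m(\Omega)$ has index one and has kernel $\{\psi(|x|)\,b\cdot x:\ b\in\R^N\}$, for some function $\psi\not\equiv0$.
\end{lemma}

\begin{proof}
Fix $r_0>0$ with $\partial B_{r_0}\subset\Omega$. Let $T_0$ be the compact selfadjoint operator on $H_0^m(\Omega)$ which represents the form $\int_{\partial B_{r_0}}u^2$. On the functions whose angular part belongs to $\cY_\ell$, it has exactly one nonzero eigenvalue $\kappa_\ell>0$, of multiplicity $\dim\cY_\ell$. If $Y_\ell\in\cY_\ell$ is normalized in $L^2(S^{N-1})$, then
\[
\kappa_\ell=\max_f\frac{r_0^{N-1}f(r_0)^2}{\E(f(|x|)Y_\ell)} .
\]
For $\nu\ge\frac N2-1\ge m-\frac12$, Lemma \ref{poly} gives $\Lambda_m(\nu+1,\tau)-\Lambda_m(\nu,\tau)\ge c>0$. Hence, by \eqref{mellin} with $k=N$,
\[
\E(fY_{\ell+1})\ge\E(fY_\ell)+c\int f^2r^{N-1-2m}dr.
\]
This holds first for $f$ vanishing near $0$, and then for all $f$ with $fY_{\ell+1}\in H^m_0(\Omega)$, by the cutoff argument of Lemma \ref{hardy}. Therefore $\kappa_0>\kappa_1>\kappa_2>\cdots$.

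Let $a_\varepsilon(x)=\varepsilon^{-1}\beta((|x|-r_0)/\varepsilon)$, with $\beta\in C_c^\infty(\R)$, $\beta\ge0$ and $\int\beta=1$. Let $T_\varepsilon$ represent the form $\int a_\varepsilon u^2$. We have
\[
\Big|\int_\Omega a_\varepsilon u^2dx-\int_{\partial B_{r_0}}u^2\Big|\le C\varepsilon^{1/2}\|u\|_{H^1}^2,
\]
so $T_\varepsilon\to T_0$ in norm. Also $T_\varepsilon$ commutes with $O(N)$. For small $\varepsilon$ its largest eigenvalue is therefore simple. The next one, say $\kappa$, has multiplicity $N$, and its eigenfunctions have angular part in $\cY_1$. We take $a=a_\varepsilon/\kappa$.
\end{proof}

From now on we put
\[
\mu=\max\{N-2m,0\},\qquad k=N-\mu=\min\{N,2m\}\ge2,
\]
and we fix a subspace $V$ of dimension $k$. Let $I$ be an open interval such that the spheres $\partial B_r$ with $r\in\overline I$ have positive radius and lie in $\Omega$. If $\mu\ge1$ we also require that $\psi\ne0$ on $\overline I$. Let
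\[
T=\{x=y+z:\ |x|\in I,\ |z|<|x|/2\}.
\]
In the coordinates $\omega$ and $p=(\rho,z)$ we have $T=S^{k-1}\times D$, where $D$ is open and connected and $\rho$ is bounded away from zero on $D$. We denote by $S_p$ the slice $S^{k-1}\times\{p\}$. Since $2m>k-1$, the embedding $H^m(S^{k-1})\subset C(S^{k-1})$ is compact. In particular every $W\in H^m(T,\R^k)$ is continuous on almost every slice.

Part i) of the next lemma is well known; see \cite{BLMN}.

\begin{lemma}\label{degree}
\begin{itemize}
\item[i)] If $W\in H^m(T,\R^k)$ and $|W|=1$ a.e., then the degree of $W:S_p\to S^{k-1}$ takes the same value, denoted $\deg W$, for almost all $p\in D$.
\item[ii)] Let $W_n$ be bounded in $H^m(T,\R^k)$ and converge to $W$ in $L^2$. Then for almost every $p\in D$ some subsequence converges to $W$ uniformly on $S_p$.
\item[iii)] Let $f:S^{k-1}\to S^{k-1}$ be smooth and of degree $\pm1$. If $g\in O(k)$ and $f\circ g=f$, then $g$ is the identity.
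\end{itemize}
\end{lemma}

\begin{proof}
i) By the Gagliardo--Nirenberg inequality, $\nabla W\in L^{2m}_{loc}\subseteq L^k_{loc}$. Consider the form
\[
\sigma=|S^{k-1}|^{-1}\sum_i(-1)^{i-1}w_i\,dw_1\wedge\dots\wedge\widehat{dw_i}\wedge\dots\wedge dw_k .
\]
Mollifying $W$ we see that, in the sense of distributions, $d(W^*\sigma)$ is a constant multiple of $dW_1\wedge\dots\wedge dW_k$. This form vanishes, because $\sum_iW_i\,dW_i=0$. Testing with forms pulled back from $D$, we find that the function $p\mapsto\int_{S_p}W^*\sigma$ has zero gradient. For almost every $p$ this integral is the degree on $S_p$.

ii) Along a subsequence, $W_n\to W$ in $L^2(S_p)$ for almost every $p$. By Fatou's lemma, $\liminf_n\|W_n\|_{H^m(S_p)}<\infty$ for almost every $p$. The compact embedding gives the claim.

iii) The maps $g$ with $f\circ g=f$ form a closed subgroup of $O(k)$. If it is nontrivial, it contains an element $g$ of prime order $n$. From $\deg f=\det g\cdot\deg f$ we get $\det g=1$. The preimage of a regular value of $f$ is invariant under $g$. It contains no fixed point $x$ of $g$, since $df_x\circ dg_x=df_x$ would force $dg_x$, and hence $g$, to be the identity. So the preimage splits into orbits of $n$ points with equal local degrees. Then $n$ divides $\deg f$, a contradiction.
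\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
We look for a pair $(Z,W)\in H_0^m(\Omega,\R^\mu)\times H_0^m(\Omega,\R^k)$. When $\mu=0$, the variable $Z$, the matrices $A$ and the function $\gamma$ below are absent, $\chi=1$, and the proof is otherwise the same.

\smallskip\noindent
\emph{Step 1. The functional.} We apply the form $\cA$ of Lemma \ref{linear} to each component of $Z$. The spectral decomposition gives an $O(N)$-invariant splitting
\[
Z=Z_-+Z_A+Z_+,\qquad Z_A=\psi(|x|)Ax .
\]
Here $A$ is a $\mu\times N$ matrix, $Z_-$ ranges over a space of dimension $\mu$, and for some $c>0$
\[
\cA(Z)=\cA(Z_-)+\cA(Z_+),\qquad \cA(Z_-)\le-c\|Z_-\|^2,\qquad \cA(Z_+)\ge c\|Z_+\|^2.
\]
Choose smooth functions $\zeta$ on $\R$, $\gamma$ and $\chi$ on $\R^\mu$, and $h$ on $\R^k$, all constant outside a compact set, such that:
\begin{itemize}
\item $\zeta\ge0$, and $\zeta>0$ exactly on $I$;
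\item $\chi\ge0$, and $\chi(s)>0$ exactly when $|s|<\frac12$;
\item $h\ge0$, and $h(w)=0$ exactly when $|w|=1$;
\item $\gamma(s)=N(N+2)|s|^4-2N(\mu+2)|s|^2+\mu(\mu+2)$ for $|s|\le2$.
\end{itemize}
Put $s=Z/(|x|\psi(|x|))$ where $|x|\in I$. For $\lambda>0$ define
\begin{gather*}
\cG(Z,W)=\int_\Omega\zeta(|x|)\big(\gamma(s)+\chi(s)h(W)\big)dx,\\
E_\lambda(Z,W)=\frac{\lambda^3}2\cA(Z)+\frac12\E(W)+\lambda\,\cG(Z,W).
\end{gather*}
The functional $\cG$ is of class $C^2$, with bounded first and second differentials, and it is Lipschitz continuous for the $L^2$ norm. In the variable $U=(\lambda^{3/2}Z,W)$, $E_\lambda$ is the energy of a smooth system \eqref{eq} of gradient type with $d=N$. The nonlinearity is the sum of a linear term and a bounded one. So critical points are smooth up to the boundary, by elliptic regularity \cite[Chapter 2]{GGS}.

Let $B=AA^t$. The averages of $|A\theta|^2$ and $|A\theta|^4$ over $\theta\in S^{N-1}$ are
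\[
\frac{\tr B}{N}\qquad\text{and}\qquad\frac{(\tr B)^2+2\tr B^2}{N(N+2)}.
\]
Hence, if $A$ has operator norm at most $2$,
\begin{equation}\label{penalty}
\cG(Z_A,W)=c_0\big((\tr B-\mu)^2+2|B-I_\mu|^2\big)+\int_\Omega\zeta(|x|)\,\chi\Big(\frac{Ax}{|x|}\Big)h(W)\,dx,
\end{equation}
with $c_0=\int_\Omega\zeta(|x|)\,dx>0$. This quantity is nonnegative. It vanishes exactly on the set
\[
\cM=\{(A,W):\ AA^t=I_\mu,\ |W|=1\text{ a.e.\ in }T_A\},
\]
where $T_A=\{x:\ |x|\in I,\ |Ax|<|x|/2\}$.

\smallskip\noindent
\emph{Step 2. The limit problem.} We measure distances between pairs $(A,W)$ in the norm $|A|+\|W\|_{L^2}$, where $|A|$ is the Hilbert--Schmidt norm. The group $O(N)$ acts isometrically by $(A,W)\mapsto(Ag,W\circ g)$.

If $(A,W)\in\cM$, then $T_A$ is a rotated copy of $T$. So $|\deg W|$ is well defined by Lemma \ref{degree} i). The subsets of $\cM$ of the form $\{\E(W)\le C\}$ are compact, and $|\deg W|$ is continuous on them. Indeed, along a sequence with $A_n\to A$ we can apply rotations tending to the identity so that $A_n=A$, and then use Lemma \ref{degree} ii).

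There are pairs in $\cM$ with $|\deg W|=1$: take $\ker A=V$ and let $W$ be $\omega$ times a function in $C_c^\infty(\Omega\setminus V^\perp)$ equal to $1$ on $T$. Let $e$ be the minimum of $\frac12\E(W)$ over all such pairs, and let $\cS$ be the set of minimizers. Then $\cS$ is nonempty and $O(N)$-invariant. It is open and closed in the compact set $\{(A,W)\in\cM:\frac12\E(W)\le e\}$. So there is $\delta\in(0,1)$ such that
\begin{equation}\label{isolated}
(A,W)\in\cM,\quad\tfrac12\E(W)\le e,\quad\operatorname{dist}((A,W),\cS)\le\delta
\quad\Longrightarrow\quad(A,W)\in\cS.
\end{equation}

\smallskip\noindent
\emph{Step 3. A critical point of Morse index at most $\mu$.} For large $\lambda$, $E_\lambda$ is uniformly concave in $Z_-$. Hence the maximum
\[
\widetilde E_\lambda(A,Z_+,W)=\max_{Z_-}E_\lambda(Z_-+Z_A+Z_+,W)
\]
is attained at a unique point $Z_-=\Gamma(A,Z_+,W)$. The map $\Gamma$ is of class $C^1$ by the implicit function theorem. The functional $\widetilde E_\lambda$ is weakly sequentially lower semicontinuous, as a supremum of such functionals.

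Taking $Z_-=0$ and using the Lipschitz continuity of $\cG$, we get
\begin{equation}\label{lower}
\widetilde E_\lambda(A,Z_+,W)\ge\frac{c\lambda^3}4\|Z_+\|^2+\frac12\E(W)+\lambda\,\cG(Z_A,W)-\frac C\lambda .
\end{equation}
On the other hand, for $(A,W)\in\cS$,
\begin{equation}\label{upper}
\widetilde E_\lambda(A,0,W)\le e+\max_{t\ge0}\Big(C\lambda t-\frac{c\lambda^3}2t^2\Big)\le e+\frac {C'}\lambda .
\end{equation}
By \eqref{penalty} and \eqref{lower}, $\widetilde E_\lambda$ attains its minimum on the weakly sequentially closed set
\[
\{(A,Z_+,W):\ \operatorname{dist}((A,W),\cS)\le\delta\}.
\]
Take $\lambda_n\to\infty$ and corresponding minimizers $(A_n,Z_{+,n},W_n)$. Since $\delta<1$, the matrix $A_n$ has rank $\mu$. After a rotation we may assume that $\ker A_n=V$. By \eqref{lower} and \eqref{upper},
\[
\tfrac12\E(W_n)+\lambda_n\,\cG(Z_{A_n},W_n)\le e+o(1).
\]
So along a subsequence $A_n\to A$, and $W_n\to W$ weakly in $H^m_0$ and strongly in $L^2$. The limit belongs to $\cM$ and satisfies $\frac12\E(W)\le e$. By \eqref{isolated}, $(A,W)\in\cS$. Note that $\ker A=V$, so $T_A=T$.

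For large $n$ the distance constraint is thus inactive, and $(A_n,Z_{+,n},W_n)$ is a local minimizer of $\widetilde E_{\lambda_n}$. The corresponding point $(Z_n,W_n)$ on the graph of $\Gamma$ is a critical point of $E_{\lambda_n}$. At this point the second differential of $E_{\lambda_n}$ is nonnegative on the tangent space of the graph, which has codimension $\mu$. Hence
\[
U_n=(\lambda_n^{3/2}Z_n,W_n)
\]
is a smooth solution with $\mu(U_n)\le\mu$.

\smallskip\noindent
\emph{Step 4. Absence of symmetry.} By Lemma \ref{degree} i) and ii), there are a slice $S_p$ and arbitrarily large $n$ such that $W$ has degree $\pm1$ on $S_p$ and $|W_n-W|<1$ on $S_p$. Fix such an $n$. Then $W_n/|W_n|$ is a smooth map of degree $\pm1$ on $S_p$.

Suppose that $U_n\circ g=U_n$ for some $g\in O(N)$. The splitting of $Z_n$ is $O(N)$-invariant, so $A_ng=A_n$. The rows of $A_n$ span $V^\perp$, and therefore $g\in O(V)$. Thus $g$ acts on $S_p$ and leaves $W_n/|W_n|$ invariant. By Lemma \ref{degree} iii), $g$ is the identity.

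Finally, if $\mu\ge1$, then $\mu(U_n)<\mu=N-2m$ would contradict Theorem \ref{main}. So $\mu(U_n)=\mu$ in all cases.
\end{proof}

\section{\textbf{Other results}}\label{s5}

\begin{proof}[Proof of Theorem \ref{group}]
Let $a$ and $\psi$ be as in Lemma \ref{linear}. The function
\[
U=\psi(|x|)(x_1,\dots,x_\mu)
\]
solves $(-\Delta)^mU=a(x)U$ with Dirichlet boundary conditions. The form $Q_U$ is the direct sum of $\mu$ copies of $\cA$, so $\mu(U)=\mu$. An orthogonal map leaves $U$ invariant if and only if it fixes the first $\mu$ coordinate vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $Y\subset C_c^\infty(\Omega,\R^d)$ be a finite dimensional subspace on which the differentials of the constraints are linearly independent. We apply the first and second order necessary conditions for a constrained minimum in $U+Y$. The multipliers $\lambda_1,\dots,\lambda_q$ are unique, and so they do not change when $Y$ is enlarged. It follows that $U$ solves \eqref{eq} with
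\[
F=\nabla_U\Big(G_0+\sum_{i=1}^q\lambda_iG_i\Big),
\]
and that $Q_U\ge0$ on the common kernel of the $q$ differentials in $C_c^\infty(\Omega,\R^d)$. Hence $\mu(U)\le q\le N-2m-1$. By Theorem \ref{main}, $U$ is $O(N-\mu(U))$-symmetric, and in particular $O(N-q)$-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground}]
The differential of the constraint at a local minimizer $u$ is nonzero, as one sees by applying it to $u$. So $u$ is a weak solution of
\[
(-\Delta)^mu=\lambda\,b\,|u|^{p-2}u
\]
for some $\lambda\in\R$. Since $p$ is subcritical, the usual bootstrap with $L^q$ and Schauder estimates \cite[Chapter 2]{GGS} gives $u\in C^{2m}(\overline\Omega)$. Since $p>2$, the function $b|u|^p$ is twice continuously differentiable in $u$. We conclude by Theorem \ref{local} with $q=1$, which is allowed because $N\ge2m+2$.
\end{proof}

\end{document}
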